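\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bo}{\boldsymbol{\omega}}
\newcommand{\Hel}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ep}{\varepsilon}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}
\title{Unbounded helicity from non-helical initial conditions in the Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations indicate that a surge of vorticity can make a flow helical through the joint action of nonlinear transport and dissipation. It is proved here that such events occur in the unforced Navier--Stokes equations, and that the net helicity they create can diverge as the viscosity $\nu$ tends to zero. The initial conditions converge in $C^\infty$ to a vortex column in the periodic box, and have zero helicity at every point and in every Fourier mode. After a logarithmic waiting time, two adjacent bands of the co-spectrum acquire opposite signs and the total helicity exceeds $c\nu^{-1/2}$ for a unit of time. No higher power of $1/\nu$ can be sustained for that long. On $\mathbb R^2\times\mathbb T$, a single smooth initial condition of finite energy attains the same rate along a sequence of viscosities, up to an arbitrarily slowly growing factor.
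\end{abstract}
\maketitle

The helicity density of a flow $\bu$ with vorticity $\bo={\rm curl}\,\bu$ is $\Lambda=\bu\cdot\bo$. Its integral $\Hel=\int\Lambda\,d\bx$ measures the linkage of vortex lines and is conserved by smooth ideal flows \cite{Moffatt}. For smooth solutions of the Navier--Stokes equations
\begin{equation}\label{NS}
\partial_t\bu+\bu\cdot\nabla\bu+\nabla p=\nu\Delta\bu,\qquad \nabla\cdot\bu=0,
\end{equation}
one has $d\Hel/dt=-2\nu\int\bo\cdot{\rm curl}\,\bo\,d\bx$. This has no definite sign, so viscosity can create helicity as well as destroy it. The purpose of this letter is to determine how much can be created from smooth, non-helical initial conditions when $\nu$ is small.

Holm and Kerr \cite{HK02,HK07} found in simulations of the initial value problem that an early surge of vorticity is accompanied by helical structures and by alternating signs in the helicity co-spectrum. From a comparison of large-eddy models they inferred that both transport and dissipation are needed. Finite changes of $\Hel$ have since been computed for reconnecting knots and links \cite{Kerr16,Zhao}, and a scaling argument suggests that $d\Hel/dt$ might be as large as $\nu^{-1/2}$ \cite{BS}. Rigorous work gives conditions under which helicity is conserved by rough Euler flows \cite{CCFS} or in the inviscid limit \cite{BT}. It also gives weak Euler solutions with a prescribed generalized helicity \cite{GKN}, which are not known to be limits of smooth viscous flows. We know of no earlier proof that the helicity of solutions of (\ref{NS}) can be unbounded as $\nu\to0$ when the initial conditions are uniformly smooth.

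The event constructed below passes through four stages:
\begin{itemize}
\item centrifugal amplification of two axial harmonics, $k$ and $2k$, with $k\sim\nu^{-1/2}$, on a vortex column;
\item formation of a stack of vortex sheets, in which the r.m.s.\ vorticity surges to order $\nu^{-1/2}$;
\item nonlinear exchange of helicity between the two harmonics, which gives them opposite signs;
\item faster dissipation of the higher harmonic, which leaves net helicity of order $\nu^{-1/2}$.
\end{itemize}

The domain is $\mathbb T^3$ or $\mathbb R^2\times\mathbb T$, where $\mathbb T=\mathbb R/2\pi\mathbb Z$, and $(r,\theta,z)$ are cylindrical coordinates. A divergence-free field is called \emph{non-helical} if $\Lambda\equiv0$ and each of its Fourier modes has zero helicity. A \emph{column} is a smooth field $\bU=V_0(r)\be_\theta\not\equiv0$, supported in $r<\pi$, whose profile is real analytic on a dense open set of radii. An example is $V_0=r\exp[-1/(1-r^2)]$ for $r<1$ and $V_0=0$ otherwise. Every column is a steady Euler flow.

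\medskip\noindent{\bf Theorem 1.} {\it For every column $\bU$, in either domain, there are constants $\sigma_0,c,C>0$ with the following property. Fix $q\ge2$ and put
\[
k=\big\lfloor(\sigma_0/20\nu)^{1/2}\big\rfloor,\qquad T=\frac{4q}{3\sigma_0}\log\frac1\nu .
\]
For every sufficiently small $\nu$ there is a smooth non-helical field $\bu_0$, supported in $r<\pi$, with
\begin{equation}\label{close}
\|\bu_0-\bU\|_{C^s}\le C_s\,\nu^{q-s/2}\qquad(s=0,1,2,\dots),
\end{equation}
whose solution is smooth on $[0,T]$. For $T-1\le t\le T$ it satisfies
\begin{equation}\label{main}
\Hel(t)\ge c\nu^{-1/2},\qquad c\nu^{-1/2}\le\|\bo(t)\|_{L^2}\le C\nu^{-1/2}.
\end{equation}
At the same times, the helicity $\Hel_n$ in the wavenumber shell $(n-\frac12)k\le|\mathbf k|<(n+\frac12)k$ satisfies}
\begin{equation}\label{bands}
\Hel_1(t)\ge c\nu^{-1/2},\qquad \Hel_2(t)\le-c\nu^{-1/2}.
\end{equation}

The constants $c,C,C_s$ do not depend on $q$. If $q$ grows slowly enough as $\nu\to0$, then $\bu_0\to\bU$ in $C^\infty$ faster than any power of $\nu$. By (\ref{main}), the relative helicity $\Hel/(\|\bu\|_{L^2}\|\bo\|_{L^2})$ stays bounded away from zero in this limit.

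The exponent $1/2$ is optimal. The energy inequality and $|\Hel|\le\|\bu\|_{L^2}\|\bo\|_{L^2}$ give the known bound \cite{LV}
\begin{equation}\label{upper}
\nu\int_0^\infty\Hel^2\,dt\le\tfrac12\|\bu_0\|_{L^2}^4
\end{equation}
for every Leray--Hopf solution, and (\ref{main}) saturates it up to a constant. For fixed $q$, the order of the waiting time is also optimal among data obeying (\ref{close}). Indeed $y=\|\bu-\bU\|_{H^3}$ satisfies the standard estimate $y'\le C(y+y^2+\nu)$, with $y(0)\le C\nu^{1/2}$. So $y$ and $\Hel$ remain small until a time proportional to $\log(1/\nu)$.

In the unbounded domain the initial condition can be taken independent of $\nu$. By a \emph{suitable} solution we mean a Leray--Hopf solution that obeys the local energy inequality \cite{CKN}. Such solutions exist for all divergence-free data of finite energy.

\medskip\noindent{\bf Theorem 2.} {\it On $\mathbb R^2\times\mathbb T$ the following hold.

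(a) Let $\varpi(\nu)\to\infty$ as $\nu\to0$, however slowly. There are a non-helical $\bu_0\in\bigcap_sH^s$, viscosities $\nu_j\to0$, and suitable solutions starting from $\bu_0$ for which ${\rm ess\,sup}_t\,|\Hel(t)|\ge\nu_j^{-1/2}/\varpi(\nu_j)$.

(b) There are a non-helical $\bu_0$, belonging to $C^\alpha\cap H^{1+\alpha}$ for all $0<\alpha<1$, viscosities $\nu_j\to0$, and times $t_j\to0$, such that every suitable solution starting from $\bu_0$ has ${\rm ess\,sup}_{t\le t_j}\Hel(t)\ge\nu_j^{-1/2+o(1)}$.}
\medskip

Thus a fixed initial condition of finite enstrophy can produce a divergent amount of helicity in an arbitrarily short time.

The difficulty in Theorem 1 is that sheets of strength $\delta$ and spacing $1/k$ may amplify errors by $e^{C\delta k}$. No expansion to finite order in $1/k$ can control this. We will solve the axisymmetric equations exactly near one radius, in a space of analytic functions, and show that the solution is of size $e^{-ck}$ a short distance away. For small but fixed $\delta$ it can then be cut off and placed in the box.

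We begin by choosing the radius. Let $\Gamma=rV_0$, $\Omega_0=V_0/r$ and $\zeta_0=\Gamma'/r$. Since $\Gamma$ has compact support, there is a maximal interval $(r_-,r_+)$ on which Rayleigh's instability condition $\Gamma\Gamma'<0$ holds. On it define
\begin{equation}\label{chi}
\sigma=(-2\Omega_0\zeta_0)^{1/2},\qquad
\beta=\frac{\sigma}{2\Omega_0}=-\frac{\zeta_0}{\sigma},\qquad
\chi=\beta'+\frac{\beta(1+\beta^2)}r .
\end{equation}
Short waves grow at the inviscid rate $\sigma$, with velocity along $\be_r+\beta\be_\theta$. The function $\chi$ is proportional to the curvature of the lines of this field.

This curvature cannot vanish on the whole interval. If it did, $r\beta/(1+\beta^2)^{1/2}$ would be a constant $b$ with $0<|b|\le r_-$. Since $\beta^2=-r\Gamma'/2\Gamma$, we would have $\Gamma'/\Gamma=-2b^2/[r(r^2-b^2)]$, which has a finite negative limit at $r_+$. Then $\Gamma\Gamma'<0$ at $r_+$, contradicting maximality. We can therefore fix $r_0\in(r_-,r_+)$ at which $V_0$ is analytic and $\chi\ne0$. Set
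\[
\sigma_0=\sigma(r_0),\qquad\lambda=\tfrac34\sigma_0,\qquad\gamma=\tfrac54\sigma_0,\qquad
\ep=1/k,\qquad\mu=\nu k^2\in[\sigma_0/40,\sigma_0/20].
\]
Note that $e^{-\lambda T}=\nu^q$ and $2\lambda>\gamma$.

In the plane the column diffuses as the exact solution $V(r,\nu t)\be_\theta$, where
\[
V(r,s)=\frac1{4\pi s}\int e^{-[(r-y_1)^2+y_2^2]/4s}\,U_2(y)\,dy
\]
and $U_2$ is the second Cartesian component of $\bU$. Each $\partial_s^jV$ is holomorphic and bounded on a fixed complex disc about $r_0$, uniformly in $s$. To see this, take $b>0$ small and $|r-r_0|<b/4$. For $|y_2|\le b$, deform the part $[r_0-b,r_0+b]$ of the $y_1$ contour into two segments that meet at $r$. Their slopes are at most $1/3$. For $|y_2|>b$, leave the contour alone and use $|{\rm Im}\,r|<|y_2|/4$. In both cases the kernel has bounded $L^1$ norm. The same argument applies to $\Delta^j\bU$, which proves the claim. Write $\Omega=V/r$ and $\zeta=V_r+V/r$, evaluated at $s=\nu t$.

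Next choose $d>0$ so small that $[r_0-3d,r_0+3d]\subset(r_-,r_+)$, that $\chi$ has one sign there, and that all these functions are holomorphic near the disc $|r-r_0|\le3d$, with $|\sigma-\sigma_0|\le\sigma_0/100$ on it. In particular
\begin{equation}\label{gap}
{\rm Re}\,\sigma-4\mu\ge0.79\,\sigma_0>\lambda .
\end{equation}
Two more smallness conditions on $d$ appear in Lemma 1 and just after it. The parameters are fixed in the order $d$, $\delta$, $q$, $\nu$. Constants $C$ may depend on $\bU$ and $d$ but not on $\delta$, $q$ or $\nu$, and $o(1)$ refers to $\nu\to0$ with the other parameters fixed.

Now let $Z=kz$ and seek an axisymmetric flow with cylindrical components $(u,V+v,\ep W)$. The average over $Z$ is written $\langle\cdot\rangle$, and the coefficient of $e^{inZ}$ is written $(\cdot)_n$. Put
\[
\kappa=1/r,\qquad D=\partial_r+\kappa,\qquad A=\partial_rD,\qquad
\cP=\partial_t-\mu(\partial_Z^2+\ep^2A).
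\]
The unknown is $X=(u,v,\varphi)$, where $\langle u\rangle=0$ and $\varphi$ is independent of $Z$. Incompressibility is ensured by setting $\psi=\varphi-\partial_Z^{-1}u$ and $W=D\psi$. The momentum equations become
\begin{align}
\cP u+p_r&=2\Omega v+F,\qquad F=\kappa v^2-uu_r-Wu_Z,\label{rad}\\
\cP v&=-\zeta u-uv_r-Wv_Z-\kappa uv,\label{azi}\\
p_Z&=-\ep^2\big[D(\cP\psi+uW)+(W^2)_Z\big].\label{axi}
\end{align}
Let $G=(uW)_Z=Wu_Z-uDu$. For $n\ne0$, equation (\ref{axi}) is solved by
\begin{equation}\label{press}
p_n=\ep^2n^{-2}D(G-\cP u)_n-\ep^2(W^2)_n .
\end{equation}
Let $K$ act on the $n$th harmonic as $K_n=(1-\ep^2A/n^2)^{-1}$, with $K_0=0$. Substitution of (\ref{press}) shows that the nonzero harmonics of (\ref{rad}), and the mean of (\ref{axi}), follow from
\begin{equation}\label{red}
\cP u=K(2\Omega v)+G+K\big(F-G+\ep^2\partial_rW^2\big),\qquad
\cP\varphi=-\langle uW\rangle .
\end{equation}
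The mean of (\ref{rad}) only determines $\langle p\rangle$.

Multiply the coefficients $\kappa,\Omega,\zeta$ by a cutoff with values in $[0,1]$, equal to one on $J=(r_0-2d,r_0+2d)$ and supported in $|r-r_0|<3d$. Equations (\ref{azi}) and (\ref{red}) then form a system on the whole line $r\in\mathbb R$,
\begin{equation}\label{sys}
\cP X=BX+Q(X,X),\qquad BX=\big(K(2\Omega v),-\zeta u,0\big),
\end{equation}
with $Q$ symmetric and bilinear. Because $1-\ep^2A/n^2$ is a local operator, any solution of (\ref{sys}) gives an exact Navier--Stokes flow for $r\in J$.

The term $Q$ loses one radial derivative. We recover it by analyticity, in a region that narrows where the disturbance is weak. Let $I=[r_0-d,r_0+d]$, $h(x)=\max(d-|x-r_0|,0)$, $\rho_0=1/20$ and $\eta=\rho_0^2$. For $0\le\rho\le\rho_0$, the set
\[
\cD_\rho=\{x+iy:\ x\in\mathbb R,\ |y|\le\rho h(x)\}
\]
is the real line with a thin rhombus attached over $I$. With $x={\rm Re}\,r$, define the weights
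\[
m_0=e^{-\eta\,{\rm dist}(x,I)/\ep},\qquad m=(\ep+\eta h(x))\,m_0 .
\]
They satisfy $\ep m_0\le m\le m_0\le1$ and $m(x')\le m(x)e^{\eta|x-x'|/\ep}$. For functions that are holomorphic inside the rhombus, with the indicated derivatives continuous on $\cD_\rho$, set
\[
\|Y\|_\rho=\sum_{n\in\mathbb Z}(1+|n|)^4\sum_{l=0}^4\sup_{\cD_\rho}\frac{|(\ep\partial_r)^lY_n|}{m}.
\]
Let $\|Y\|'_\rho$ be the same norm with $m_0$ in place of $m$. For $X=(u,v,\varphi)$ we add the norms of $u$, $v/\beta(r_0)$ and $\varphi$, and we put
\[
\tn X_\rho=\|X\|_\rho+\|X_Z\|_\rho+\|X_r\|'_\rho .
\]

By the Leibniz rule, multiplication by a smooth coefficient that is holomorphic near the rhombus, with derivatives bounded independently of $\ep$, has norm at most its maximum modulus plus $O(\ep)$. Also
\begin{equation}\label{alg}
\|Y\tilde Y\|_\rho\le C\|Y\|_\rho\|\tilde Y\|'_\rho,\qquad
\|\ep Y\|_\rho\le\|Y\|'_\rho\le\|Y\|_\rho .
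\end{equation}
If $\rho<\rho'\le\rho_0$, the disc of radius $(\rho'-\rho)h(x)/2$ about a point of $\cD_\rho$ lies in $\cD_{\rho'}$, and $m\le2m(x)$ on it. Cauchy's estimate therefore gives
\begin{equation}\label{cauchy}
\|Y_r\|'_\rho\le\|\ep Y_r\|_\rho+C(\rho'-\rho)^{-1}\|Y\|_{\rho'} .
\end{equation}

\noindent{\bf Lemma 1.} {\it If $d$ and then $\ep$ are small, the following operator bounds hold in $\|\cdot\|_\rho$ for $0\le\rho\le\rho_0$ and $\tau>0$:
\begin{equation}\label{heat}
\|e^{\tau\ep^2A}\|\le1.01\,e^{\tau/100},\qquad
\|\ep\partial_re^{\tau\ep^2A}\|+\|e^{\tau\ep^2A}\ep\partial_r\|\le C\tau^{-1/2}e^{\tau/100}.
\end{equation}
Moreover $\|K\|\le1.03$, and}
\begin{equation}\label{bil}
\|Q(X,\tilde X)\|_\rho\le C\,\tn X_\rho\,\tn{\tilde X}_\rho .
\end{equation}

\noindent{\it Proof.} First replace $A$ by $\partial_r^2$, so that the semigroup is a Gaussian convolution and commutes with $\partial_r$. To evaluate it at $r=x+ibh(x)$, with $|b|\le\rho$, move the contour to $r'=x'+ibh(x')$. With $\xi=x-x'$ we have ${\rm Re}(r-r')^2\ge(1-\eta)\xi^2$ and $|dr'|\le(1+\eta)^{1/2}dx'$. The operator norm is thus at most
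\[
\Big(\frac{1+\eta}{4\pi\ep^2\tau}\Big)^{1/2}\int
\exp\Big[-\frac{(1-\eta)\xi^2}{4\ep^2\tau}+\frac{\eta|\xi|}\ep\Big]d\xi
\le\Big(\frac{1+\eta}{1-2\eta}\Big)^{1/2}e^{\eta\tau}\le1.004\,e^{\tau/400},
\]
where we used $|\xi|/\ep\le\xi^2/(4\ep^2\tau)+\tau$. Applying $\ep\partial_r$ to the kernel costs a factor $C\tau^{-1/2}$.

To restore $A$, write $A=E^{-1}(\partial_r^2+\kappa'/2-\kappa^2/4)E$, where $E=\exp(\frac12\int_{r_0}^r\kappa)=1+O(d)$. After conjugation by $E$, the generator $\ep^2A$ differs from $\ep^2\partial_r^2$ by an operator of norm $O(\ep^2)$. Duhamel's formula now gives (\ref{heat}).

Since $K_n=n^2\int_0^\infty e^{-n^2\tau}e^{\tau\ep^2A}d\tau$, it follows that $\|K_n\|\le1.01/0.99$ and $\|K_n\ep\partial_r\|\le C|n|$. Next, $W=D\psi$ and $W_Z=-Du$ give $\|W\|'_\rho+\|W_Z\|'_\rho\le C\tn X_\rho$. Write
\[
K_n\ep^2\partial_r(W^2)_n=\frac{K_n\ep\partial_r}{in}\,(2\ep W\,W_Z)_n .
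\]
Every term of $Q$ is now a bounded operator applied to a product. The first factor is one of $u,v,u_Z,v_Z,\ep W$, and the second is one of $u,v,u_r,v_r,W,W_Z$. Hence (\ref{alg}) gives (\ref{bil}).\eop

At $r_0$ we have $|2\Omega_0\beta|=|\zeta_0/\beta|=\sigma_0$. Since $\nu T\to0$, it follows that $\|B\|\le1.1\sigma_0$ on $[0,T]$ when $d$ and $\ep$ are small. Let $S(t,s)$ be the propagator of $\cP X=BX$. Duhamel's formula, (\ref{heat}) and Gronwall's inequality give $\|S(t,s)\|\le1.01e^{\gamma(t-s)}$. Apply $\ep\partial_r$ and $\partial_Z$ to the same formula, and use (\ref{heat}) and $|n|e^{-\mu n^2t}\le Ct^{-1/2}$. Together with (\ref{cauchy}) this yields
\begin{equation}\label{prop}
\tn{S(t,s)Y}_\rho\le Ce^{\gamma(t-s)}\Big[\frac1{\rho'-\rho}+\frac1{(t-s)^{1/2}}\Big]\|Y\|_{\rho'} .
\end{equation}
It is essential below that the two losses in (\ref{prop}) are added rather than multiplied.

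We can now write down the initial condition. Let $f=\exp\{-1/[d^2-(r-r_0)^2]\}$ on the rhombus, and $f=0$ on the rest of the line. All derivatives of $f$ vanish to infinite order as the ends of $I$ are approached within $\cD_{\rho_0}$. Define
\begin{equation}\label{seed}
a=a_1\cos Z+a_2\sin2Z,\qquad a_n=f(r)\,e^{(\sigma(r)-\mu n^2)(t-T)},\qquad
\bu_0=\big(V_0+2\delta\beta\,a|_{t=0}\big)\be_\theta .
\end{equation}
Then (\ref{close}) follows from (\ref{gap}) and $e^{-\lambda T}=\nu^q$. The velocity $\bu_0$ is azimuthal and its vorticity is meridional, so $\Lambda\equiv0$. Also $\bu_0=\be_z\times\nabla\Psi$, where $\Psi=-\int_r^\pi\bu_0\cdot\be_\theta\,dr'$ is supported in $r<\pi$. Each Fourier coefficient is therefore a complex multiple of the real vector $\be_z\times\mathbf k$, and has zero helicity.

We solve (\ref{sys}) with this initial condition by the series
\begin{equation}\label{series}
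X=\sum_{j\ge1}\delta^jX_j,\qquad X_1=S(t,0)\,(0,2\beta a|_{t=0},0),\qquad
X_j=\sum_{l=1}^{j-1}\int_0^tS(t,s)\,Q(X_l,X_{j-l})\,ds .
\end{equation}
Let $X_1^0$ and $X_2^0$ be the first two terms for the limiting system. This is obtained by setting $\ep=0$, replacing $V$ by $V_0$, and replacing $K$ by removal of the mean, with $\mu$ and $T$ unchanged. Its linear part is an ordinary differential equation in $t$ for each radius and harmonic. Direct substitution gives
\begin{equation}\label{X10}
X_1^0=\big((1-e^{-2\sigma t})a,\ (1+e^{-2\sigma t})\beta a,\ 0\big).
\end{equation}

\noindent{\bf Lemma 2.} {\it There is $\delta_0>0$, independent of $q$, such that for $\delta\le\delta_0$ and small $\nu$ the series (\ref{series}) converges to a solution of (\ref{sys}) on $[0,T]$. Uniformly on this interval,}
\begin{equation}\label{bounds}
\tn X_0\le C\delta e^{\lambda(t-T)},\qquad
\tn{X-\delta X_1^0-\delta^2X_2^0}_0\le C\delta^3+o(1).
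\end{equation}

\noindent{\it Proof.} Radial derivatives of (\ref{X10}) bring down powers of $T-t$, and powers of $t$ multiplied by $e^{-2\sigma t}$. Both are absorbed by the exponentials, so (\ref{gap}) gives $\tn{X_1^0}_{\rho_0}\le Ce^{\lambda(t-T)}$.

To compare $X_1$ with $X_1^0$, fix an integer $N>q$. Use the identity
\[
K_n=\sum_{j<N}(\ep^2A/n^2)^j+K_n(\ep^2A/n^2)^N
\]
and expand $V(r,\mu\ep^2t)$ to the same order by Taylor's formula. Matching powers of $\ep^2$ in $\cP X=BX$ gives an approximation $\sum_{j<N}\ep^{2j}Y^{(j)}$ with $Y^{(0)}=X_1^0$. Each later term solves the limiting linear equation with zero data and a source made from radial derivatives of the earlier terms.

Since $\sigma\neq0$, induction shows that harmonic $n$ of $Y^{(j)}$ has the form $e^{(\sigma-\mu n^2)(t-T)}(P+\tilde Pe^{-2\sigma t})$, with $|n|=1$ or $2$. Here $P$ and $\tilde P$ are polynomials in $t$ and $T$, whose coefficients are sums of derivatives of $f$ times holomorphic functions. Hence $\tn{Y^{(j)}}_{\rho_0}\le C_NT^{C_N}e^{\lambda(t-T)}$, and the residual is at most $C_N\ep^{2N}T^{C_N}e^{\lambda(t-T)}$ in $\|\cdot\|_{\rho_0}$. By (\ref{prop}), correcting the residual costs a further factor $Ce^{(\gamma-\lambda)T}=C\nu^{-2q/3}$. As $N>q$, we obtain, with $\rho_1=\rho_0/2$,
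\begin{equation}\label{lin}
\tn{X_1-X_1^0}_{\rho_1}=o(1)\,e^{\lambda(t-T)},\qquad \tn{X_1}_{\rho_1}\le c_1e^{\lambda(t-T)},
\end{equation}
where $c_1$ does not depend on $q$.

We claim that, for $0\le\rho<\rho_1$ and a suitable constant $C_*$,
\begin{equation}\label{ind}
\tn{X_j}_\rho\le\frac{c_j\,e^{j\lambda(t-T)}}{(\rho_1-\rho)^{j-1}},\qquad
c_j=C_*\sum_{l=1}^{j-1}c_lc_{j-l}\quad(j\ge2).
\end{equation}
Assume this for all indices below $j$, and take $\rho'=\rho+(\rho_1-\rho)/j$. Since $(1-1/j)^{2-j}\le e$, estimate (\ref{bil}) bounds the source in (\ref{series}), in the norm $\|\cdot\|_{\rho'}$, by
\[
C(\rho_1-\rho)^{2-j}e^{j\lambda(s-T)}\sum_lc_lc_{j-l}.
\]
Integration against (\ref{prop}) replaces $s$ by $t$ and multiplies this by at most
\[
C\Big[\frac{j}{(\rho_1-\rho)(j\lambda-\gamma)}+\Big(\frac{\pi}{j\lambda-\gamma}\Big)^{1/2}\Big]\le\frac{C}{\rho_1-\rho},
\]
because $j\lambda-\gamma\ge j\sigma_0/8$ for $j\ge2$. This proves (\ref{ind}). The recursion is that of the Catalan numbers, so $c_j\le c_1(4C_*c_1)^{j-1}$. For $\delta\le\rho_1/(8C_*c_1)$ the series converges in $\tn\cdot_0$, and by (\ref{bil}) its sum solves (\ref{sys}). The first bound in (\ref{bounds}) follows, and the terms with $j\ge3$ sum to $O(\delta^3)$.

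It remains to compare $X_2$ with $X_2^0$. The latter has harmonics $|n|\le4$, is supported on the rhombus, and vanishes to infinite order at the ends of $I$. The limiting propagator and its radial derivatives are $O(e^{\gamma(t-s)})$. Since $2\lambda>\gamma$, each radial derivative of $X_2^0$ is $O(e^{2\lambda(t-T)})$ in $\|\cdot\|_{\rho_1}$. Now use $K_n-1=K_n\ep^2A/n^2$, $V-V_0=O(\ep^2T)$, (\ref{bil}) and (\ref{lin}). They show that $(\cP-B)(X_2-X_2^0)$ is $o(1)e^{2\lambda(t-T)}$ in that norm. The difference has zero data, so (\ref{prop}) and $2\lambda>\gamma$ give $\tn{X_2-X_2^0}_0=o(1)$.\eop

The solution $X$ is real for real $r$ and exponentially small away from $I$, which lets us return to the physical domain. Let $\vartheta(r)$ be a cutoff supported in $J$ and equal to one for $|r-r_0|\le3d/2$. Let $\vartheta_0(r)$ be supported in $r<\pi$ and equal to one on a disc that contains $\bar J$ and the support of $\bU$ in its interior. The field
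\[
\tilde\bu=\vartheta u\,\be_r+(\vartheta_0V+\vartheta v)\,\be_\theta+\ep D(\vartheta\psi)\,\be_z
\]
is divergence free in either domain and equals $\bu_0$ at $t=0$. As its pressure take $\vartheta\sum_{n\ne0}p_ne^{inZ}$, plus the function of $(r,t)$ that balances the mean radial equation. That function is constant near $r=\pi$ and extends as a constant.

The residual $\mathbf R$ of $\tilde\bu$ in (\ref{NS}) is confined to the transition regions of the two cutoffs. In that of $\vartheta$ we have $m_0\le e^{-\eta d/2\ep}$. Each term of $\mathbf R$ there contains $X$ or one of its derivatives, and these are controlled by (\ref{bounds}), (\ref{sys}) and (\ref{press}) at the cost of a fixed power of $1/\ep$. In that of $\vartheta_0$, both $V$ and $V_r$ are $O(e^{-c/\nu T})$, and $\nu T=o(\ep)$. Using (\ref{bounds}) again, we have
\begin{equation}\label{app}
\|\mathbf R\|_{L^2}\le e^{-\eta d/3\ep},\qquad
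|\tilde\bu|+|\nabla_\perp\tilde\bu|\le C,\qquad |\tilde\bu\cdot\be_z|\le C\ep,\qquad
|\partial_z\tilde\bu|\le C\delta\ep^{-1}e^{\lambda(t-T)},
\end{equation}
where $\nabla_\perp$ is the horizontal gradient.

Let $\bu$ be the smooth solution starting from $\bu_0$, and let $\mathbf w=\bu-\tilde\bu$. While $\bu$ exists,
\[
\tfrac12\tfrac d{dt}\|\mathbf w\|_{L^2}^2+\nu\|\nabla\mathbf w\|_{L^2}^2
\le\|\nabla\tilde\bu\|_{L^\infty}\|\mathbf w\|_{L^2}^2+\|\mathbf R\|_{L^2}\|\mathbf w\|_{L^2}.
\]
By (\ref{app}), $\int_0^T\|\nabla\tilde\bu\|_{L^\infty}dt\le CT+C\delta/\ep$, and $T=o(1/\ep)$. Choose $\delta$ so that $C\delta\le\eta d/24$. Gronwall's inequality then gives
\begin{equation}\label{L2}
\|\mathbf w(t)\|_{L^2}^2+\nu\int_0^t\|\nabla\mathbf w\|_{L^2}^2\,ds\le e^{-\eta d/2\ep}.
\end{equation}
Next test the equation for $\mathbf w$ with $-\Delta\mathbf w$. The inequality $\|\nabla\mathbf w\|_{L^3}^2\le C\|\nabla\mathbf w\|_{L^2}\|\nabla\mathbf w\|_{H^1}$ and Young's inequality give
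\[
\tfrac d{dt}\|\nabla\mathbf w\|_{L^2}^2\le C\nu^{-3}\big(\|\mathbf w\|_{H^1}^2+\|\mathbf w\|_{H^1}^6+\|\mathbf R\|_{L^2}^2\big).
\]
As long as $\|\mathbf w\|_{H^1}\le1$, the time integral of the right side is bounded by means of (\ref{L2}), and we find $\|\mathbf w\|_{H^1}^2\le e^{-\eta d/3\ep}$. By continuity this bound persists. A solution that is bounded in $H^1$ stays smooth \cite{RRS}, so $\bu$ is smooth on $[0,T]$. Its helicity, in total or in any shell, differs from that of $\tilde\bu$ by $o(1)$.

We now compute that helicity for $T-1\le t\le T$. For an axisymmetric field with components $(u^r,u^\theta,u^z)$, integration by parts gives $\Hel=2\int(u^\theta\partial_zu^r+u^zDu^\theta)\,d\bx$. For $\tilde\bu$ the second term is $O(\ep)$. In the first, $\langle Vu_Z\rangle=\langle\beta uu_Z\rangle=0$. Hence
\begin{equation}\label{Hg}
\Hel=8\pi^2k\int_J\vartheta^2\langle g\,u_Z\rangle\,r\,dr+o(1),\qquad g=v-\beta u .
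\end{equation}
The quantity $g$ measures how far the horizontal velocity has turned away from the unstable direction.

The same formula separates the shells. By (\ref{app}), the part of $\tilde\bu$ with horizontal wavenumber at least $k/2$ has $L^2$ norm $O(\ep)$ and vorticity $O(1/\ep)$ in $L^2$. It contributes $O(1)$ to any shell. Each remaining mode with axial wavenumber $\pm nk$ lies in shell $n$. Thus $\Hel_n$ is the contribution of the harmonics $\pm n$ to (\ref{Hg}), up to $O(1)$.

For $t\ge T-1$, formula (\ref{X10}) and Lemma 2 give
\[
u_Z=\delta a_Z+O(\delta^2)+o(1),\qquad g=\delta^2g^0+O(\delta^3)+o(1),
\]
where $g^0$ is the combination $v-\beta u$ formed from $X_2^0$. To find it, subtract $\beta$ times the limiting radial equation from the limiting azimuthal equation. On nonzero harmonics the linear terms give $-\zeta_0u-2\Omega_0\beta v=-\sigma g$. The quadratic terms are
\[
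-u(v_r-\beta u_r)-W(v_Z-\beta u_Z)-\kappa uv-\beta\kappa v^2 .
\]
At $(u,v)=(a,\beta a)$ the term with $W$ drops out, and the rest equals $-\chi a^2$. The factors $e^{-2\sigma t}$ in (\ref{X10}) change this by $O(e^{-\sigma_0t+2\lambda(t-T)})=o(1)$. On nonzero harmonics, therefore,
\begin{equation}\label{geq}
(\partial_t+\sigma-\mu\partial_Z^2)\,g^0=-\chi a^2+o(1),\qquad g^0|_{t=0}=0 .
\end{equation}

Only the first two harmonics of $g^0$ pair with $a_Z=-a_1\sin Z+2a_2\cos2Z$. Those of $a^2$ are $a_1a_2\sin Z+\frac12a_1^2\cos2Z$, and they grow at the rates $2\sigma-5\mu$ and $2\sigma-2\mu$. Since (\ref{geq}) is damped, the corresponding part of $g^0$ is
\[
-\chi\Big[\frac{a_1a_2}{3\sigma-4\mu}\sin Z+\frac{a_1^2}{2(3\sigma+2\mu)}\cos2Z\Big]+o(1).
\]
Substitution in (\ref{Hg}) gives
\begin{align}
\frac{\Hel_1}{4\pi^2k}&=\delta^3\int_I\frac{\chi\,a_1^2a_2}{3\sigma-4\mu}\,r\,dr+O(\delta^4)+o(1),\label{H1}\\
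\frac{\Hel_2}{4\pi^2k}&=-\delta^3\int_I\frac{\chi\,a_1^2a_2}{3\sigma+2\mu}\,r\,dr+O(\delta^4)+o(1),\label{H2}\\
\frac{\Hel}{4\pi^2k}&=6\mu\,\delta^3\int_I\frac{\chi\,a_1^2a_2}{(3\sigma-4\mu)(3\sigma+2\mu)}\,r\,dr+O(\delta^4)+o(1).\label{Htot}
\end{align}
Here $a_1^2a_2=f^3e^{(3\sigma-6\mu)(t-T)}\ge e^{-4\sigma_0}f^3$, the denominators are positive, $\mu\ge\sigma_0/40$, and $\chi$ has one sign. If that sign is negative, reflect the solution in $z=0$, which preserves $\bU$ and reverses every helicity. Fix $\delta$ so small that the cubic terms dominate, and then take $\nu$ small. This proves (\ref{bands}) and the first inequality in (\ref{main}). The upper bound on the vorticity follows from (\ref{app}), and the lower bound from $\Hel\le\|\bu_0\|_{L^2}\|\bo\|_{L^2}$. Theorem 1 is proved.

\medskip
To obtain a single initial condition, we place rescaled copies of this event far apart in $\mathbb R^2\times\mathbb T$. The next lemma shows that distant copies do not interfere.

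\medskip\noindent{\bf Lemma 3.} {\it Fix $\nu,M>0$ and a time interval $[t',t'']$. Suppose that every suitable solution starting from $\ba\in L^2$ has $|\Hel|\le M$ almost everywhere on this interval. Let $\bb$ be a solution, bounded in $H^1$ on $[0,t'']$, with $\Hel\ge3M$ on $[t',t'']$. Then there is $\tau>0$ with the following property. If $\bx_*$ is horizontal and $|\bx_*|\ge1/\tau$, every suitable solution starting within $\tau$ of $\ba+\bb(\cdot-\bx_*,0)$ in $L^2$ has mean helicity greater than $M$ on $[t',t'']$.}

\medskip\noindent{\it Proof.} Otherwise there are solutions $\bu^i$ with mean helicity at most $M$, for which $\tau_i\to0$ and $|\bx_i|\to\infty$. On $[0,t'']$ they are bounded in $L^\infty L^2\cap L^2H^1$, hence in $L^3$, and their pressures are bounded in $L^{3/2}$. We use the compactness theorem for suitable solutions \cite{CKN,Lin}. Along a subsequence, $\bu^i$ and $\bu^i(\cdot+\bx_i)$ converge strongly in $L^3_{\rm loc}$, their gradients converge weakly in $L^2$, and the local energy inequality passes to the limit. Their initial values converge in $L^2_{\rm loc}$, so the limits are suitable solutions starting from $\ba$ and from $\bb(\cdot,0)$. The second limit is $\bb$, by weak--strong uniqueness \cite{RRS}.

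Apply the local energy inequality to $\bu^i$ with a cutoff that vanishes within horizontal distance $L$ of $0$ and of $\bx_i$, and equals one beyond distance $2L$ from both. The flux terms are $O(1/L)$, uniformly in $i$. So the energy outside the two cylinders of radius $2L$ tends to zero, uniformly in time, as $i\to\infty$ and then $L\to\infty$. By the Cauchy--Schwarz inequality, so does the contribution of that region to $\int\Hel\,dt$. Inside the cylinders the velocity converges strongly and the vorticity weakly. The mean helicity of $\bu^i$ therefore tends to the sum of the means for the two limits. That sum is at least $2M$, a contradiction.\eop

For Theorem 2, start from $\ba_0=0$ and put $\ba_j=\ba_{j-1}+\bb_j(\cdot-\bx_j,0)$. At step $j$ we choose $\nu_j<1/j$, $M_j$ and $\bb_j$ so that Lemma 3 applies to $\ba_{j-1}$ and $\bb_j$. It supplies $\tau_j$, and we take $|\bx_j|\ge1/\tau_j$ so large that the initial supports are disjoint. We also require
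\begin{equation}\label{tail}
\|\bb_j(\cdot,0)\|\le2^{-j}\min(1,\tau_1,\dots,\tau_{j-1}),
\end{equation}
in the norm of $H^j$ for (a), and of $C^{1-1/j}\cap H^{2-1/j}$ for (b). The limit $\bu_0=\lim\ba_j$ then has the stated regularity. It is non-helical, because the supports are disjoint and all Fourier coefficients are parallel to $\be_z\times\mathbf k$. It lies within $\tau_j$ of $\ba_j$ in $L^2$, so at viscosity $\nu_j$ its helicity exceeds $M_j$ on a set of times of positive measure.

Each $\bb_j$ has the form $b\,\bu(N\bx,bNt)$, where $\bu$ is a solution from Theorem 1, $b>0$ and $N$ is an integer. This field has viscosity $\nu_j=b\nu/N$. Its helicity is at least $cb^2N^{-1}\nu^{-1/2}$ on an interval ending at $T/(bN)$.

For (a), there is nothing to prove if $\ba_{j-1}$ already has the asserted property. Otherwise, for all small $\nu_j$, every suitable solution starting from $\ba_{j-1}$ has $|\Hel|\le M_j:=\nu_j^{-1/2}/\varpi(\nu_j)$ almost everywhere. Take $N=1$ and $q=j+2$. By (\ref{close}), a small $b$ ensures (\ref{tail}) for all small $\nu$. The helicity of $\bb_j$ is at least $cb^{5/2}\nu_j^{-1/2}$, which exceeds $3M_j$ once $\nu$ is small.

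For (b), take $q=2$, $N=\lceil e^{\sqrt T}\rceil$ and $b=T^2/N$. As $\nu\to0$ we have $\nu_j=\nu^{1+o(1)}$, the interval ends at $t_j=1/T$, and $M_j:=cb^2\nu^{-1/2}/(3N)=\nu_j^{-1/2+o(1)}$. The initial norm in $C^\alpha\cap H^{1+\alpha}$ is $O(T^2N^{\alpha-1})\to0$, which gives (\ref{tail}). Finally, $\ba_{j-1}$ is smooth and compactly supported. Its solution is therefore unique and bounded in $H^3$ on a short time interval, with both the bound and the interval independent of the viscosity. Its helicity on $[0,t_j]$ is less than $M_j$ in modulus for small $\nu$. This completes the proof of Theorem 2.

\medskip
Several ingredients have appeared in other settings. The linear mechanism is the short-wave form of centrifugal instability \cite{Bayly}; for rigorous instability results on inviscid columns see \cite{AO}. Expansion in powers of a growing mode is Grenier's method \cite{Grenier}. Grenier and Nguyen \cite{GN} summed such an expansion in analytic norms to reach amplitudes of order one in a boundary layer. Complex domains that narrow to a point come from boundary-layer theory \cite{SC,NN}, and the induction (\ref{ind}) is Nagumo's form of the Cauchy--Kovalevskaya argument \cite{Nagumo}. The flows independent of $z$ that underlie forced examples of anomalous dissipation \cite{BDL} could not serve here. Without forcing, their helicity is at most the initial value of $2\|\bu\cdot\be_z\|_{L^2}\|\bo\cdot\be_z\|_{L^2}$.

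Equations (\ref{H1})--(\ref{Htot}) display the two effects proposed in \cite{HK02}. The factor $\chi\delta^3$ comes from nonlinear transport, which places helicity of opposite signs in neighbouring bands. The factor $\mu$ in (\ref{Htot}) comes from dissipation, which upsets the balance between them. Neither is enough alone. From the same initial condition, the Stokes equations keep every Fourier mode non-helical, and the Euler equations keep $\Hel=0$ as long as the flow is smooth.

In conclusion, no bound on the helicity of a viscous flow in terms of the smoothness of its initial condition can be uniform in the Reynolds number, and the bound (\ref{upper}) has the correct order. This constrains large-eddy simulation. A model with nonincreasing kinetic energy and wavenumbers up to $k_{\max}$ has $|\Hel|\le k_{\max}\|\bu_0\|_{L^2}^2$. Its resolved field can reproduce the net helicity of these events only if $k_{\max}$ is at least of order $\nu^{-1/2}$. The initial conditions used here are specially prepared. The theorems do not say how often such events arise from random data, and they do not follow the later roll-up of the sheets. Whether one fixed smooth initial condition suffices in the periodic box is left open.

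\end{document}
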